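\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\st}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\pf}{\medskip\noindent{\it Proof.} }

\begin{document}
\begin{center}
{\Large\bf Large gap asymptotics for Fermi projections\\ of ergodic Schr\"odinger operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We find the leading term of the large gap asymptotics for the Fredholm determinant whose kernel is a spectral projection of a Schr\"odinger operator on the line with an arbitrary bounded ergodic potential. The decay is Gaussian, and its rate is expressed in terms of the Lyapunov exponent. For Fermi projections of a given density, we prove that the rate is never smaller than Dyson's rate for the sine kernel, and equals it only for constant potentials.

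\section{Introduction}

Let $H$ be the operator acting on $L^2(\bbr)$ as
\be\label{H}
H=-\frac{d^2}{dx^2}+q(x),\qquad q(x)=f(T_x\xi),
\ee
where $T_x$ is an ergodic measure-preserving flow on a probability space, $\xi$ is a point of that space, and $f$ is a bounded real measurable function. This includes periodic, almost periodic, and bounded stationary ergodic random potentials. Let $N$ be the density of states measure of $H$, and let $\ga(z)\ge0$ be the Lyapunov exponent. The function $\ga$ is subharmonic in $\bbc$, and $\Delta\ga=2\pi N$.

Let $U$ be a finite union of bounded open intervals, and let $K^U$ be the compression of the spectral projection $1_U(H)$ to $L^2(-s,s)$. This operator is trace class (see Section 2), and we consider the Fredholm determinant
\be\label{Fd}
\det(I-K^U)_{L^2(-s,s)}.
\ee
The main case is the {\it Fermi projection}, where $U=(E_-,E_F)$ with $E_-<\inf q$. We then write $p_F=\pi N(U)$. The determinant (\ref{Fd}) appears in three settings.

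First, it is the probability that the determinantal process with kernel $1_U(H)$ has no points in $(-s,s)$. For the Fermi projection, this is the emptiness formation probability in the ground state of free fermions of density $p_F/\pi$ in the medium $q$.

Second, for $q=0$ the Fermi projection is the sine kernel $\sin p_F(x-y)/\pi(x-y)$ of random matrix theory. In this case, as $s\to\infty$,
\be\label{sine}
\ln\det(I-K^U)=-\frac{(p_Fs)^2}{2}-\frac14\ln(p_Fs)+\frac1{12}\ln2+3\zeta'(-1)+o(1).
\ee
This expansion goes back to des Cloizeaux and Mehta \cite{dCM} and Dyson \cite{Dy}. Widom \cite{W} proved the leading term, and the remaining terms were established in \cite{DIZ,K,Eh,DIKZ}. Deift, Krasovsky and Vasilevska \cite{DKV} obtained the analogous expansions for the confluent hypergeometric and Bessel kernels, which describe a free medium with a single singular point. Such a point does not affect the leading term. These works rely on an explicit formula for the kernel, which is not available for a general $q$.

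Third, the logarithm of (\ref{Fd}) is a trace of Szeg\H o type. Traces $\tr g(K^U)$ and their relatives were studied for ergodic and periodic operators in \cite{KP,EPS,PS}. Those results do not apply to $g(\lb)=\ln(1-\lb)$, for which the trace is dominated by the eigenvalues exponentially close to $1$.

Our main result gives the leading term of (\ref{Fd}) for every operator (\ref{H}). We make no assumption on the spectral type, on mixing, or on the continuity of $\ga$.

\st{Theorem 1}{\it There is a unique function $G$ on $\bbc$ such that
\begin{enumerate}
\item[(a)] $G$ is nonnegative and subharmonic, it is harmonic in $(\bbc\setminus\bbr)\cup U$, and $G-\ga$ is bounded;
\item[(b)] $\ga\,\Delta G=G\,\Delta\ga$ as measures on $\bbr\setminus U$;
\item[(c)] $G(E)=0$ at every point $E\in\bbr\setminus\overline U$ where $\ga(E)=0$.
\end{enumerate}
With probability one, for every $U$, as $s\to+\infty$,
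\be\label{main}
\ln\det(I-K^U)_{L^2(-s,s)}=-2\kappa s^2+o(s^2),\qquad \kappa=\int_U G\,dN.
\ee}

\st{Remark 2}
If $\ga$ vanishes on the spectrum $\Sigma$, as it does for periodic $q$, then $G$ is the Martin function of $\bbc\setminus(\Sigma\setminus U)$. For the Fermi projection with $q=0$, we have $G=\Re\sqrt{p_F^2-z}$ and $dN=dE/(2\pi\sqrt E)$. This gives $\kappa=p_F^2/4$, in agreement with (\ref{sine}).

Where $\ga>0$, the Dirichlet condition (c) is replaced by (b), which is a weak form of the Robin condition $\partial_yG/G=\partial_y\ga/\ga$. The proof shows that $G\ge\ga$. Hence $\kappa\ge\int_U\ga\,dN$, a bound which is linear rather than quadratic in the density.

\st{Remark 3}
We treat a single gap and only the leading term, and we obtain no rate for the remainder in (\ref{main}). The formula (\ref{main}) also holds for ergodic operators on $\ell^2(\mathbb Z)$, such as the Anderson model with bounded potential and the almost Mathieu operator: see Remark 15.

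\medskip
Our second result singles out the sine kernel among all stationary media.

\st{Theorem 4}{\it For the Fermi projection of any operator (\ref{H}) with $p_F>0$,
\be\label{ineq}
\kappa\ge p_F^2/4.
\ee
Equality holds if and only if $q$ is almost surely constant.}

\medskip
Thus, at a fixed density, every nonconstant medium reduces the probability of a large gap by a further Gaussian factor. The bound (\ref{ineq}) is in the spirit of the inequality of Deift and Simon \cite{DS} for the density of states, and the case of equality is a uniqueness statement of Borg type.

Theorem 1 follows from a formula for general symbols. Call a real function $V$ on $\bbr$ {\it admissible} if it is bounded, compactly supported, and continuous outside a finite set. Put
\[
D_s(V)=\det\big(I+(e^{-2sV(H)}-I)\big)_{L^2(-s,s)},\qquad
\cE(\vp,\vp')=\frac1{2\pi}\int_\bbc\nabla\vp\cdot\nabla\vp',
\]
and $\cE(\vp)=\cE(\vp,\vp)$. Let $\nu$ be a positive Radon measure on $\bbr$. If $2\pi(\nu-N)=\Delta\vp$ with $\cE(\vp)<\infty$, and $\nu=hN$ on the set $\{\ga>0\}$, define
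\be\label{I}
{\cal I}(\nu)=\cE(\vp)+\int_{\{\ga>0\}}\ga\,(h-1)^2dN.
\ee
Otherwise set ${\cal I}(\nu)=+\infty$. The first term in (\ref{I}) is the logarithmic energy of $\nu-N$.

\st{Theorem 5}{\it With probability one, for every admissible $V$,
\be\label{szego}
\lim_{s\to\infty}\frac{\ln D_s(V)}{2s^2}=-\Phi(V),\qquad
\Phi(V)=\min_\nu\Big({\cal I}(\nu)+2\int V\,d\nu\Big).
\ee
The minimum is attained at a unique measure $\nu_V$.}

\st{Corollary 6}{\it Let $\lb_j$ be the eigenvalues of $K^U$, and let ${\cal N}_s$ be the number of points of the determinantal process in $(-s,s)$. For almost every potential,
\be\label{count}
\lim_{s\to\infty}\frac1{2s}\,\#\Big\{j:\frac{\lb_j}{1-\lb_j}>e^{2st}\Big\}=\nu_{t1_U}(U),\qquad t\in\bbr,
\ee
and ${\cal N}_s/2s$ satisfies the large deviation principle with speed $2s^2$ and rate function $\theta\mapsto\sup_t\,(\Phi(t1_U)-2t\theta)$.}

\medskip
For the sine kernel, see Slepian \cite{Sl} for the eigenvalue asymptotics and Holcomb and Valk\'o \cite{HV} for the large deviations. The first term of (\ref{I}) is familiar from the theory of orthogonal polynomials with regular measures \cite{ST}. Functionals consisting of an energy and a local quadratic term were studied by Kuijlaars and Tovbis \cite{KT} in connection with soliton gases. A related problem, the hydrodynamic limit of the Toda lattice, is treated in \cite{AN}.

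In Section 2 we rewrite $D_s(V)$ as a determinant on a space of entire functions. In Section 3 we introduce a $2\times2$ entire matrix $Q(z)$, which plays the role of an orthogonal polynomial, and express a logarithmic derivative of $D_s$ through the zeros of $\det Q$. As in \cite{DKV}, the determinant is then found by integrating a differential identity.

In place of a steepest descent analysis, we compare $Q$ with the matrices for $V=0$ on all the intervals $(-xs,xs)$, $x>0$. This yields a family of differential inequalities for the growth rates of the singular values of $Q$, similar to Kruzhkov's entropy conditions \cite{Kr}. In Section 4 we prove a comparison principle for these inequalities, and in Section 5 we use it to find the asymptotics of $Q$. Theorems 1 and 5 and Corollary 6 are proved in Section 6. In Section 7 we prove Theorem 4 using the quasimomentum map of Marchenko and Ostrovskii \cite{MO} and Johnson and Moser \cite{JM}.

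\section{Connection with spaces of entire functions}

Shifting the energy, we assume that $q\ge1$. We use the following standard facts \cite{JM,PF}. The measure $N$ has no atoms, its support is the almost sure spectrum $\Sigma$, and $N((-\infty,E])\sim\sqrt E/\pi$ as $E\to\infty$. The Lyapunov exponent is positive outside $\Sigma$ and satisfies the Thouless formula
\be\label{Th}
\ga(z)=\ga(0)+\int\ln|1-z/E|\,dN(E),\qquad z\in\bbc.
\ee
For $z\notin[1,\infty)$, let $\psi_\pm(x,z)$ be the solutions of $H\psi=z\psi$ which are square integrable at $\pm\infty$. The functions $m_\pm=\pm\psi_\pm'/\psi_\pm$ are stationary in $x$ and Herglotz in $z$, and
\be\label{m}
{\bf E}\,\Re m_\pm(x,z)=-\ga(z),\qquad
\sqrt{\lb+1}\le-m_\pm(x,-\lb)\le\sqrt{\lb+\sup q},\quad\lb\ge0.
\ee

Let $y(x,z)\in\bbc^2$ be the column of solutions with $y(0,z)=(1,0)^T$, $y'(0,z)=(0,1)^T$. The transform
\[
g\mapsto F(E)=\int g(x)y(x,E)\,dx
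\]
maps $L^2(\bbr)$ unitarily onto $L^2(\rho)$, where $\rho$ is a nonnegative $2\times2$ matrix measure on $[1,\infty)$. It takes $H$ to multiplication by $E$. Let $X_t$, $t\ge1$, be the image of $L^2(-t,t)$. Below, $C$ denotes various constants independent of $s$ and $t$.

\st{Lemma 7}{\it The following holds with probability one.
\begin{enumerate}
\item[(a)] Each $F\in X_t$ is entire, and $|F(z)|\le e^{Ct}\|F\|$ for $z$ in any fixed bounded set. For every $z\in\bbc$, the function $(F(E)-F(z))/(E-z)$ belongs to $X_t$.
\item[(b)] For all $z\notin[1,\infty)$ and $c\in\bbc^2$, we have $c/(E-z)\in L^2(\rho)$. Uniformly in $|c|=1$,
\[
\lim_{t\to\infty}t^{-1}\ln\dist\big(c/(E-z),X_t\big)=-\ga(z).
\]
\end{enumerate}}

\pf The bound in (a) follows from Gronwall's inequality for $y$. Let $F$ be the transform of $g$. Solve $-g_1''+(q-z)g_1=g$ separately for $x>0$ and $x<0$, with $g_1=0$ for $|x|\ge t$. Integration by parts gives $F(E)=(E-z)F_1(E)+\mathrm{const}$, where $F_1\in X_t$ is the transform of $g_1$. This proves (a).

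Let $r(x,x')$ be the kernel of $(H-z)^{-1}$. Then $c/(E-z)$ is the transform of $c_1r(x,0)+c_2\partial_{x'}r(x,0)$. For $\pm x>0$ this function equals $\ell_\pm(c)\psi_\pm(x)$, where $\ell_\pm(c)$ is a nonzero multiple of $c_1\psi_\mp(0)+c_2\psi_\mp'(0)$. The forms $\ell_+$, $\ell_-$ are linearly independent, and the squared distance in (b) is
\[
|\ell_+(c)|^2\int_t^\infty|\psi_+|^2dx+|\ell_-(c)|^2\int_{-\infty}^{-t}|\psi_-|^2dx.
\]
By (\ref{m}), the Herglotz functions $m_\pm(x,\cdot)$ are locally bounded outside $[1,\infty)$, uniformly in $x$. The first integral equals $|\psi_+(t)|^2\,\Im m_+(t,z)/\Im z$, with the quotient read as a derivative for real $z$. It is therefore at most $C|\psi_+(t)|^2$. It is also at least $C^{-1}|\psi_+(t)|^2$, because $\psi_+'/\psi_+$ is bounded. Finally,
\[
t^{-1}\ln|\psi_+(t)/\psi_+(0)|=t^{-1}\int_0^t\Re m_+\,dx\to-\ga(z).
\]
This holds almost surely on a countable dense set of $z$ by the ergodic theorem, and then for all $z$ by equicontinuity. The second integral is treated in the same way. $\Box$

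\medskip
In Sections 3--6 we fix a potential for which Lemma 7 holds. Let $P$ be the orthogonal projection onto $X_s$. By Lemma 7(a), $1_BP$ is Hilbert--Schmidt for every bounded set $B\subset\bbr$. Hence $K^U$ is trace class, $\tr K^U\le e^{Cs}$, and
\be\label{Ds}
D_s(V)=\det(P\om P)_{X_s},\qquad \om(E)=e^{-2sV(E)}.
\ee

\section{The matrix $Q(z)$ and a differential identity}

We mark norms, inner products and distances in $L^2(\om\rho)$ by the subscript $\om$. These norms differ from those in $L^2(\rho)$ by a factor of at most $e^{s\|V\|}$, where $\|V\|=\sup|V|$.

Let $t$ be large. By Lemma 7(b), no nonzero function $c/E$ lies in $X_t$. Consider the orthogonal complement of $X_t$ in $X_t+\bbc^2/E\subset L^2(\om\rho)$. It is two-dimensional, and we write an orthonormal basis of it as the columns of a matrix $Q(E)/E$. Thus $Q(E)=Q(0)+E\widehat F(E)$, where $Q(0)$ is invertible and the columns of $\widehat F$ lie in $X_t$. The matrix $Q$ is entire, and by Lemma 7(a),
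\be\label{dq}
\frac{Q(E)-Q(z)}{E-z}\,b\in X_t,\qquad z\in\bbc,\quad b\in\bbc^2.
\ee
Define the associated function of the second kind by
\be\label{R}
R(z)=\int\frac{Q(E)^*\,\om(E)\,d\rho(E)}{E(E-z)},\qquad z\notin\bbr.
\ee
We write $Q_s,R_s$ for these matrices when $t=s$ and $\om=e^{-2sV}$, and $Q^0_t,R^0_t$ when $\om=1$.

\st{Lemma 8}{\it For $z\notin\bbr$ the matrix $Q(z)$ is invertible. The three quantities
\[
|R(z)c|,\qquad|Q(z)^{-1}c|,\qquad\dist_\om\big(c/(E-z),X_t\big)
\]
are comparable, with constants depending only on $z$. Moreover, on bounded sets,
\be\label{up}
\|Q_s(z)\|\le e^{Cs},\qquad\|R_s(z)\|\le e^{Cs}/|\Im z|,
\ee
and the same bounds hold for $Q_t^0$, $R_t^0$ with $t$ in place of $s$.}

\pf The matrix measure $d\tau=E^{-2}Q^*\om\,d\rho\,Q$ is nonnegative and has total mass $I$. By (\ref{dq}) and orthogonality,
\[
M(z):=R(z)Q(z)=\int\frac{E}{E-z}\,d\tau(E).
\]
For $E\ge1$ we have
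\[
\Big|\frac E{E-z}\Big|\le\frac{|z|}{|\Im z|},\qquad
\frac1{\Im z}\,\Im\frac{zE}{E-z}=\frac{E^2}{|E-z|^2}\ge\frac1{(1+|z|)^2}.
\]
Hence $M(z)$ is invertible, and $\|M(z)^{\pm1}\|$ are bounded in terms of $z$ alone. This compares the first two quantities.

The entries of $R(z)c$ are the inner products of $c/(E-z)$ with two orthonormal vectors orthogonal to $X_t$. So $|R(z)c|$ does not exceed the distance. Conversely, let $c=Q(z)b$. By (\ref{dq}), the distance is at most $\|Q(E)b/(E-z)\|_\om\le|b||z|/|\Im z|$.

The bound on $R_s$ follows from $|R_s(z)c|\le\|c/(E-z)\|_\om$. Now let $c=Q_s(0)b$. Then $\dist_\om(c/E,X_s)=|b|$, so $\|Q_s(0)\|\le e^{Cs}$ by Lemma 7(b). Since $-\widehat Fb$ is the projection of $c/E$ onto $X_s$, we also have $\|\widehat Fb\|\le e^{Cs}|b|$. Lemma 7(a) then gives the bound on $Q_s$. $\Box$

\medskip
Lemmas 7(b) and 8 imply the following for each $z\notin\bbr$.
\begin{enumerate}
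\item[(S1)] Both singular values of $Q^0_t(z)$ are $e^{t\ga(z)+o(t)}$, and both singular values of $R^0_t(z)$ are $e^{-t\ga(z)+o(t)}$.
\item[(S2)] The singular values of $Q_s(z)$ lie between $e^{s(\ga(z)-\|V\|)+o(s)}$ and $e^{s(\ga(z)+\|V\|)+o(s)}$.
\end{enumerate}

Let $\Pi_V$ denote the orthogonal projection of $L^2(\om\rho)$ onto $X_s$.

\st{Lemma 9}{\it The function $\theta\mapsto\ln D_s(\theta V)$ is convex, and
\be\label{di}
\frac d{d\theta}\ln D_s(\theta V)=-2s\,\tr(V\Pi_{\theta V}).
\ee
The zeros of $\det Q_s$ lie in $[1,\infty)$. Counting them with multiplicity, we have for $g\in C_c^\infty(\bbr)$
\be\label{zeros}
\Big|\tr(g\Pi_V)-\sum_{\det Q_s(\lb)=0}g(\lb)\Big|\le C,
\ee
where $C$ depends only on $g$.}

\pf The identity (\ref{di}) follows from (\ref{Ds}), since $\Pi_V=(P\om P)^{-1}P\om$. Let $F_j$ be an orthonormal basis of $X_s\subset L^2(\rho)$. Then $D_s(\theta V)$ is the limit, as $n\to\infty$, of the expectation of $\exp(-2s\theta\sum_{j\le n}V(E_j))$ in the state $F_1\wedge\dots\wedge F_n$. Convexity follows from H\"older's inequality.

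Write $\Pi=\Pi_V$ and $Q=Q_s$. The operator $T=\Pi E^{-1}\Pi$ on $X_s$ is compact, positive and injective, and $\|T\|\le1$. The equation $TF=F/\lb$ means that $F/E-F/\lb$ is orthogonal to $X_s$, that is,
\[
(\lb-E)F(E)=\lb\,Q(E)b\quad\mbox{for some }b\in\bbc^2.
\]
Since the sum $X_s+\bbc^2/E$ is direct, this is an identity of entire functions. By (\ref{dq}), it has a solution $F\in X_s$ exactly when $Q(\lb)b=0$. Thus $1/\lb$ is an eigenvalue of multiplicity $\dim\ker Q(\lb)$.

This dimension equals the order of the zero of $\det Q$, unless there are $b\ne0$ and $b'$ with $Q(\lb)b=0$ and $Q'(\lb)b+Q(\lb)b'=0$. In that case both $F=Qb/(E-\lb)$ and $F_1=(F+Qb')/(E-\lb)$ lie in $X_s$, and
\[
0=\langle Qb/E,F_1\rangle_\om=\langle F/E,F\rangle_\om+\langle F,Qb'/E\rangle_\om=\langle F/E,F\rangle_\om>0,
\]
which is impossible.

We finish with the argument of Laptev and Safarov \cite{LS}. The function $\tilde g(x)=g(1/x)$ is smooth on $[0,1]$. Let $e_j$ be an orthonormal basis of eigenvectors of $T$, with eigenvalues $x_j$. By Taylor's formula,
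\[
|\langle e_j,ge_j\rangle_\om-\tilde g(x_j)|\le\tfrac12\max_{[0,1]}|\tilde g''|\;\|(I-\Pi)E^{-1}e_j\|_\om^2.
\]
The operator $(I-\Pi)E^{-1}\Pi$ has norm at most $1$, and rank at most $2$ by Lemma 7(a). Summing over $j$ gives (\ref{zeros}). $\Box$

\section{The limiting problem}

We write $\mu[w]=\Delta w/2\pi$, so that $\mu[\ga]=N$. Let $\cA$ be the class of differences of locally bounded subharmonic functions on $\bbc$. It is closed under taking maxima. The radial mollifications of $w\in\cA$ converge to $w$ at every point, so an inequality between elements of $\cA$ which holds almost everywhere holds everywhere.

We need two standard facts, whose proofs are recalled in the Appendix. First, $\cA\subset H^1_{loc}$. If $w\in\cA$, $\chi\in C_c^\infty(\bbc)$, $w'\in H^1_{loc}$ and $\mu[w']$ is a Radon measure, then $\mu[w']$ has no atoms and
\be\label{parts}
\cE(\chi w,w')=-\int\chi w\,d\mu[w'].
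\ee
Second, for $w\in\cA$ and $w_+=\max(w,0)$, we have Kato's inequality \cite{BP}:
\be\label{Kato}
\mu[w_+]\ge1_{\{w>0\}}\,\mu[w],\qquad\mbox{with equality on }\{w>0\}.
\ee

\subsection{Comparison principle}

Fix an admissible $V$, and let $J\subset\bbr$ be its finite set of discontinuities. Extend $V$ to $\bbc$ by $V(z)=V(\Re z)$. Let $Z=\{\ga=0\}\subset\bbr$.

We call $u\in\cA$ a {\it subsolution} if $u$ is subharmonic, $u-\ga$ is bounded, $u\le V$ on $Z\setminus J$, and for every $x>0$,
\be\label{sub}
\mu[u]\ge xN\quad\mbox{on }\{u-V>x\ga\}.
\ee
We call $v\in\cA$ a {\it supersolution} if $v-\ga$ is bounded and, for every $x>0$,
\be\label{super}
\mu[v]\le xN\quad\mbox{on }\{v-V<x\ga\}.
\ee
A {\it solution} is a function which is both.

\st{Lemma 10}{\it If $u$ is a subsolution and $v$ is a supersolution, then $u\le v$. In particular, there is at most one solution.}

\pf We cover $\{u>v\}\setminus J$ by countably many Borel sets of two kinds.

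On $\{v<V\}$, letting $x\to0$ in (\ref{super}) gives $\mu[v]\le0\le\mu[u]$.

At the remaining points we have $u>v\ge V$, and hence $\ga>0$. These points are covered by the sets $\{v-V<x\ga<x'\ga<u-V\}$ with rational $0<x<x'$. On such a set,
\[
\mu[v]\le xN\le x'N\le\mu[u].
\]

Thus $\mu[u-v]\ge0$ on $\{u>v\}$. By (\ref{Kato}), $(u-v)_+$ is subharmonic. It is bounded, and therefore constant.

Suppose that the constant is positive. Then $\{u>v\}=\bbc$ and $\mu[u]=\mu[v]$. The inequalities above now force $\mu[u]=0$ on sets of both kinds. So $\ga-u$ is a bounded subharmonic function with Riesz measure $N\ne0$, which is impossible. $\Box$

\subsection{Minimization of the energy}

Let $u$ be a solution, and set $\nu=\mu[u]$, $\vp=u-\ga$. For $0<x<x'$ we have $xN\le\nu\le x'N$ on $\{x\ga<u-V<x'\ga\}$. Moreover, $\nu=0$ on $\{u<V\}$ and on $\{u=V,\ \ga>0\}$. It follows that
\be\label{EL}
\begin{gathered}
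\nu=hN,\quad h=(u-V)_+/\ga\qquad\mbox{on }\{\ga>0\},\\
u\le V\ \mbox{ on }Z\setminus J,\qquad u=V\ \ \nu\mbox{-a.e. on }Z.
\end{gathered}
\ee
In particular, $\nu$ is supported on $\Sigma$. Below, terms containing a factor $\ga$ are read as zero on $Z$. We fix cutoffs $\chi_n\in C_c^\infty(\bbc)$ with $0\le\chi_n\uparrow1$ and $\cE(\chi_n)\to0$.

\st{Lemma 11}{\it If $u$ is a solution, then $\nu=\mu[u]$ is the unique minimizer in (\ref{szego}), and
\be\label{Ival}
{\cal I}(\nu)=\lim_{n\to\infty}\int\chi_n\big[\ga(h-1)^2dN-\vp\,d(\nu-N)\big].
\ee}

\pf On the part of the real line where $V=0$, the measure $\vp(\nu-N)$ is nonnegative. Indeed, there $h-1=\max(\vp/\ga,-1)$ if $\ga>0$, while $\vp\le0$ and $\vp\nu=0$ on $Z\setminus J$. By (\ref{parts}), $\cE(\chi_n^2\vp,\vp)\le C$. As $\vp$ is bounded, this implies $\cE(\vp)<\infty$.

Let ${\cal I}(\nu')<\infty$, and let $\vp'$, $h'$ correspond to $\nu'$ as in (\ref{I}). By (\ref{parts}),
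\be\label{pair}
\cE(\vp,\vp')=-\lim_{n\to\infty}\int\chi_n\vp\,d(\nu'-N).
\ee
The same identity holds for the pair $\vp$, $\nu$, which gives (\ref{Ival}).

We claim that, as measures,
\be\label{cvx}
\ga\big[(h'-1)^2-(h-1)^2\big]N+2(V-\vp)(\nu'-\nu)\ge0.
\ee
On $Z$ this is immediate from (\ref{EL}). On $\{\ga>0\}$, the left side is at least
\[
2(\ga h+V-u)(h'-h)N=2(V-u)_+(h'-h)N.
\]
This is nonnegative, since $h=0$ where $u<V$.

Multiply (\ref{cvx}) by $\chi_n$, integrate, and let $n\to\infty$. Using (\ref{pair}), we obtain
\[
{\cal I}(\nu')+2\int V\,d\nu'\ge{\cal I}(\nu)+2\int V\,d\nu+\cE(\vp'-\vp).
\]
Since ${\cal I}(N)=0$, the minimum is finite, and the lemma follows. $\Box$

\section{Asymptotic analysis of $Q(z)$}

The next lemma says that a small jump across the real axis does not destroy subharmonicity.

\st{Lemma 12}{\it Let $O$ be a disk centered on $\bbr$, let $L=O\cap\bbr$, $c\in\bbr$, and $s_j\to\infty$. Consider matrix-valued functions
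\[
g_j(z)=f_j(z)+\int_L\frac{d\tau_j(E)}{E-z},\qquad z\in O\setminus\bbr,
\]
where $f_j$ is analytic in $O$ and $\tau_j$ has total variation at most $Ce^{cs_j}$. Suppose that $\|g_j(z)\|\le e^{Cs_j}/|\Im z|$ and that $s_j^{-1}\ln\|g_j\|\to w$ a.e. Then $\Delta\max(w,c)\ge0$ in $O$.}

\pf The functions $\max(s_j^{-1}\ln\|f_j\|,c)$ are subharmonic in $O$. Since $\|g_j-f_j\|\le Ce^{cs_j}/|\Im z|$, they converge to $\max(w,c)$ a.e. and are dominated by $C+|\ln|\Im z||$. Hence they converge in $L^1(O)$. $\Box$

\st{Proposition 13}{\it For every admissible $V$ there is a solution $u_V$. As $s\to\infty$,
\be\label{detQ}
(2s)^{-1}\ln|\det Q_s|\to u_V\qquad\mbox{in }L^1_{loc}(\bbc).
\ee}

\pf By (\ref{up}), (S2), and the compactness theorem for subharmonic functions, every sequence $s\to\infty$ has a subsequence along which
\[
s^{-1}\ln\|Q_s\|\to u,\qquad s^{-1}\ln|\det Q_s|\to d
\]
in $L^1_{loc}$ and a.e., with $u$ and $d$ subharmonic. Put $v=d-u$. For a $2\times2$ matrix, $\|Q^{-1}\|=\|Q\|/|\det Q|$. Hence $v$ is the growth rate of the smaller singular value of $Q_s$, and by Lemma 8, $s^{-1}\ln\|R_s\|\to-v$ a.e. By (S2),
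\be\label{uv}
\ga-\|V\|\le v\le u\le\ga+\|V\|
\ee
a.e. So $u$ and $d$ are locally bounded, $u,v\in\cA$, and (\ref{uv}) holds everywhere.

We show that $u$ is a subsolution and $v$ is a supersolution. Off the real axis $N=0$ and $d$ is harmonic, so (\ref{sub}) and (\ref{super}) hold there. To treat the real axis, fix $x>0$, set $t=xs$, and take $O$, $L$ as in Lemma 12.

{\it The function $u$.} By (\ref{R}), and since $Q_s$ is entire,
\[
R^0_t(z)Q_s(z)=\int_L\frac{Q^0_t(E)^*\,d\rho(E)\,Q_s(E)}{E(E-z)}+(\mbox{a function analytic in }O).
\]
The columns of $Q^0_t/E$ and $Q_s/E$ are unit vectors in $L^2(\rho)$ and $L^2(\om\rho)$, respectively. By the Cauchy--Schwarz inequality, the measure in this Cauchy integral has total variation at most $Ce^{cs}$ with $c=\sup_LV$. By (S1), $s^{-1}\ln\|R^0_tQ_s\|\to u-x\ga$ a.e. Lemma 12 and (\ref{up}) show that
\be\label{key}
\max(u-x\ga,\ \sup\nolimits_LV)\quad\mbox{is subharmonic in }O.
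\ee
By the equality in (\ref{Kato}), $\mu[u]\ge xN$ on $O\cap\{u-x\ga>\sup_LV\}$. As $O$ runs over the disks with rational centers and radii, these sets cover all real points of $\{u-V>x\ga\}$ outside $J$. This proves (\ref{sub}).

Now let $E\in Z\setminus J$, and let $O$ be centered at $E$. By (\ref{key}), $u(E)$ is at most the mean of $\max(u-x\ga,\sup_LV)$ over $O$. Since $\ga>0$ off the real axis, this mean tends to $\sup_LV$ as $x\to\infty$. Shrinking $O$, we obtain $u(E)\le V(E)$.

{\it The function $v$.} In the same way,
\[
R_s(z)Q^0_t(z)=\int_L\frac{Q_s(E)^*\,\om(E)\,d\rho(E)\,Q^0_t(E)}{E(E-z)}+(\mbox{a function analytic in }O).
\]
Here the total variation is at most $Ce^{cs}$ with $c=-\inf_LV$, and the growth rate is $x\ga-v$. Lemma 12 and (\ref{Kato}) give $\mu[v]\le xN$ on $O\cap\{v-\inf_LV<x\ga\}$. The same covering proves (\ref{super}).

By Lemma 10, $u\le v$. Together with (\ref{uv}), this shows that $u=v=d/2$ is a solution. As the solution is unique, the limit does not depend on the subsequence. $\Box$

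\section{Proof of Theorems 1 and 5}

\subsection{Proof of Theorem 5}

By Proposition 13 and Lemma 11, the minimizer in (\ref{szego}) is $\nu_V=\mu[u_V]$. Taking the Laplacian of (\ref{detQ}) and using (\ref{zeros}), we obtain
\be\label{dens}
\lim_{s\to\infty}\frac1{2s}\tr(g\Pi_V)=\int g\,d\nu_V
\ee
for $g\in C_c^\infty(\bbr)$. Both sides are monotone in $g$, and $\nu_V$ has no atoms. Hence (\ref{dens}) holds for all admissible $g$.

The right side of (\ref{di}) is monotone in $\theta$. So (\ref{di}), (\ref{dens}) and bounded convergence give
\[
\lim_{s\to\infty}\frac{\ln D_s(V)}{2s^2}=-\int_0^1\Big(2\int V\,d\nu_{\theta V}\Big)d\theta.
\]
The function $\theta\mapsto\Phi(\theta V)$ is a minimum of affine functions. It is therefore concave, and $2\int V\,d\nu_{\theta V}$ is a supergradient of it at $\theta$. Since $\Phi(0)=0$, the integral over $\theta$ equals $\Phi(V)$. $\Box$

\subsection{Proof of Theorem 1}

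We first bound the largest eigenvalue of $K^U$.

\st{Lemma 14}{\it There is $C$ such that $1-\|K^U\|\ge e^{-Cs}$ for all large $s$.}

\pf Otherwise there are $s_j\to\infty$ and $F_j\in X_{s_j}$ with $\|F_j\|=1$ and $\|1_{\bbr\setminus U}F_j\|\le e^{-js_j}$. The subharmonic functions $s_j^{-1}\ln|F_j|$ are locally bounded above by Lemma 7(a). Moreover, $\sup_U|F_j|$ is bounded away from zero, since $\|1_UF_j\|\to1$. So a subsequence converges in $L^1_{loc}$ and a.e. to a subharmonic function $u\not\equiv-\infty$.

Choose a disk $O$ such that $L=O\cap\bbr$ is disjoint from $U$ and $N(L)>0$. As in the proof of (\ref{key}), Lemma 12 applies to $R^0_{xs_j}F_j$, this time with every $c\in\bbr$. Letting $c\to-\infty$, we find that $\mu[u]\ge xN$ in $O$ for all $x>0$. This is impossible, as $\mu[u]$ is locally finite. $\Box$

\medskip
Now take $V=M1_U$ with $M>0$. We have
\[
\frac{D_s(M1_U)}{\det(I-K^U)}=\prod_j\Big(1+e^{-2Ms}\frac{\lb_j}{1-\lb_j}\Big).
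\]
By Lemma 14 and the bound $\tr K^U\le e^{Cs}$, there is $M_0>0$ such that the product tends to $1$ for all $M\ge M_0$. Theorem 5 then gives
\be\label{hard}
\lim_{s\to\infty}\frac{\ln\det(I-K^U)}{2s^2}=-\Phi(M1_U),\qquad M\ge M_0.
\ee

Fix $M>M_0$, and put $G=u_V$, $\nu=\nu_V$. By (\ref{hard}),
\[
\Phi(M_01_U)=\Phi(M1_U)={\cal I}(\nu)+2M\nu(U)\ge\Phi(M_01_U)+2(M-M_0)\nu(U).
\]
Hence $\nu(U)=0$ and $\Phi(M1_U)={\cal I}(\nu)$. Since $V\ge0$, the function $\ga$ is a subsolution, and Lemma 10 gives $G\ge\ga\ge0$. The properties (a)--(c) now follow from (\ref{EL}).

Conversely, let $G$ satisfy (a)--(c), and let $V=M1_U$ with $M>\sup_UG$. On $(\bbc\setminus\bbr)\cup U$ we have $\mu[G]=0$, and $G<V$ on $U$, so (\ref{sub}) and (\ref{super}) hold there. On $\bbr\setminus U$ they follow from (b) and (c). Also, $G\le V$ on $Z\setminus J$. Thus $G$ is a solution, and Lemma 10 proves uniqueness.

It remains to evaluate (\ref{Ival}). On $\bbr\setminus\overline U$ the integrand vanishes, because $\vp=\ga(h-1)$ where $\ga>0$, and $\vp=0$ on $Z$. On $U$ we have $\nu=0$, so the expression in brackets is $(\ga+\vp)\,dN=G\,dN$. Therefore
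\be\label{kappa}
\Phi(M1_U)={\cal I}(\nu)=\int_UG\,dN=\kappa,
\ee
and (\ref{main}) follows from (\ref{hard}). $\Box$

\subsection{Proof of Corollary 6}

If $V\le V'+c$ with $c\ge0$, then $u_V-c$ satisfies (\ref{sub}) for $V'$. For $V=t1_U$ and $V'=t'1_U$, the proof of Lemma 10 therefore gives $|u_V-u_{V'}|\le|t-t'|$. Thus $\nu_{t1_U}$ is vaguely continuous in $t$. As these measures have no atoms, $n(t)=\nu_{t1_U}(U)$ is continuous.

For $\lb_j>0$, write $\lb_j/(1-\lb_j)=e^{2s\ep_j}$. By (\ref{di}) and (\ref{dens}),
\[
A_s(t):=\sum_j\frac1{1+e^{2s(t-\ep_j)}}=\tr(1_U\Pi_{t1_U})=2s\,n(t)+o(s).
\]
For $\delta>0$, a termwise comparison gives
\[
A_s(t+\delta)-2e^{-2s\delta}A_s(t)\le\#\{j:\ep_j>t\}\le(1+e^{-2s\delta})A_s(t-\delta).
\]
Letting $s\to\infty$ and then $\delta\to0$, we obtain (\ref{count}).

The expectation of $e^{-2st{\cal N}_s}$ in the determinantal process is $D_s(t1_U)$. The function $\Phi(t1_U)$ is differentiable, with derivative $2n(t)$. The second assertion follows from Theorem 5 and the G\"artner--Ellis theorem. $\Box$

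\st{Remark 15}
Sections 3--6 use only Lemma 7 and the following facts: $\ga$ is nonnegative, subharmonic, and positive and harmonic off $\bbr$, and $N(\bbr\setminus U)>0$. Consider $(Hg)(n)=-g(n+1)-g(n-1)+q(n)g(n)$ on $\ell^2(\mathbb Z)$ with a bounded ergodic $q$, shifted so that $H\ge1$. Let $X_t$ be the image of the functions supported on $\{1-\lceil t\rceil,\dots,\lceil t\rceil\}$. This is the space of $\bbc^2$-valued polynomials of degree less than $\lceil t\rceil$, and Lemma 7 holds with the same proof. Hence Theorems 1 and 5 and Corollary 6 hold for blocks of $2s$ sites, provided that $N(U)<1$.

\section{Comparison with the sine kernel. Proof of Theorem 4}

The idea is to view $\kappa$ as an electrical resistance of a quadrant in which the region under the graph of $\ga$ conducts only vertically. The sine kernel corresponds to the full quadrant, whose resistance is smaller.

\subsection{The quasimomentum}

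For $\Im z>0$, define
\[
k(z)=p(z)+i\ga(z)=i\ga(0)+i\int\ln(1-z/E)\,dN(E).
\]
We have $\Re k'(z)=\Im\int dN(E)/(E-z)>0$. Hence $k$ maps the upper half-plane injectively onto a domain $\Omega$ in the quadrant $S=\{p+iy:\ p>0,\ y>0\}$. The function $p$ is continuous up to $\bbr$, where $p(E)=\pi N((-\infty,E])$. By (\ref{Th}), $\ga(E+i\ep)\downarrow\ga(E)$ as $\ep\downarrow0$. We write $k(E)=p(E)+i\ga(E)$ for real $E$.

For all but countably many $p>0$, there is exactly one real $E$ with $p(E)=p$. For these $p$, put $\ga_p=\ga(E)$, and let
\[
\Gamma=\{p+iy:\ 0<y<\ga_p\}\subset S.
\]
We claim that
\be\label{disj}
\Omega\cap\Gamma=\emptyset.
\ee
Indeed, $p(z)$ increases from $0$ to $\infty$ along each horizontal line. The level set $\{p(z)=p(E)\}$ is thus a curve parametrized by $\Im z$, and it tends to $E$ as $\Im z\to0$. Along it $\ga$ increases, with derivative $|k'|^2/\Re k'$. A curve is non-thin at its endpoint \cite[Theorem 3.8.3]{R}, so the limit of the subharmonic function $\ga$ at the lower end is $\ga(E)$. Hence $\ga>\ga(E)$ on the curve, which proves (\ref{disj}).

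\subsection{The inequality}

The function $\sqrt{k^2-p_F^2}-k$, with the root taking values in $S$, maps $S$ conformally onto a quarter of a disk of radius $p_F$. Let $\vp_0(k)$ be its imaginary part. Then $\vp_0$ is bounded and continuous on $\overline S$, and $\vp_0(p)=(p_F^2-p^2)_+^{1/2}$ for $p\ge0$. Moreover,
\be\label{free}
\int_S|\nabla\vp_0|^2=\int_0^{p_F}\vp_0(p)\,dp=\frac{\pi p_F^2}4,\qquad
\partial_p\vp_0=\Im(1-p_F^2/k^2)^{-1/2}<0\ \mbox{ in }S.
\ee

Let $\nu$, $h$ and $\vp=G-\ga$ be as in (\ref{kappa}). Define $\psi(z)=\vp_0(k(z))$ for $\Im z\ge0$, and $\psi(\bar z)=\psi(z)$. By conformal invariance, $\cE(\psi)=\pi^{-1}\int_\Omega|\nabla\vp_0|^2$. The locally Lipschitz functions $\psi(\Re z+i|\Im z|+i\ep)$ converge to $\psi$ as $\ep\downarrow0$, boundedly, at every point, and in energy. Therefore
\[
\cE(\psi,\vp)=-\lim_{n\to\infty}\int\chi_n\psi\,d(\nu-N).
\]

Substitute $\cE(\vp)=\cE(\vp-\psi)-\cE(\psi)+2\cE(\psi,\vp)$ into $\kappa={\cal I}(\nu)$. On $U$ we have $\nu=0$. On $Z\setminus U$ we have $\psi=0$. On the rest of the real line we use
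$\ga(h-1)^2-2\chi_n\psi(h-1)\ge-\psi^2/\ga$. This gives
\be\label{low}
\kappa\ge\cE(\vp-\psi)-\cE(\psi)+\int_U(\ga+2\psi)\,dN-\int_{\{\ga>0\}\setminus U}\frac{\psi^2}\ga\,dN.
\ee

We pass to the variable $p$, so that $dN=dp/\pi$ and $\psi=\vp_0(p+i\ga_p)$. Put
\[
e(p)=\int_0^{\ga_p}\big(\partial_y\vp_0(p+iy)\big)^2dy.
\]
By the Cauchy--Schwarz inequality, $(\psi-\vp_0(p))^2\le\ga_p\,e(p)$. For $p>p_F$, this reads $\psi^2\le\ga_p\,e(p)$. For $p<p_F$, it implies $\ga_p+2\psi\ge2\vp_0(p)-e(p)$. So (\ref{low}) yields
\[
\kappa\ge\cE(\vp-\psi)+\frac1\pi\Big(2\int_0^{p_F}\vp_0\,dp-\int_\Omega|\nabla\vp_0|^2-\int_\Gamma(\partial_y\vp_0)^2\Big).
\]
Using (\ref{disj}) and (\ref{free}), we obtain
\be\label{gap}
\kappa\ge\frac{p_F^2}4+\cE(\vp-\psi)+\frac1\pi\int_\Gamma(\partial_p\vp_0)^2.
\ee
This proves (\ref{ineq}).

\subsection{The case of equality}

For constant $q$, equality holds by Remark 2. Conversely, let $\kappa=p_F^2/4$. By (\ref{gap}) and (\ref{free}), the set $\Gamma$ has zero area, so $\ga=0$ $N$-a.e. Also $\vp-\psi$ is constant, that is,
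\[
G=\Im\sqrt{k^2-p_F^2}+\mathrm{const},\qquad\Im z>0.
\]

Since $G=O(|z|^{1/2})$ at infinity, Hadamard's theorem gives $G=\mathrm{const}+\int\ln|1-z/E|\,d\nu$. Thus $G$ increases with $\Im z$. By the Cauchy--Riemann equations, $\Re\sqrt{k^2-p_F^2}$ increases along horizontal lines. Hence its boundary function
\[
\Theta(E)=\Re\sqrt{k(E)^2-p_F^2}
\]
is nondecreasing.

By (\ref{free}), $\Re\sqrt{(p+iy)^2-p_F^2}$ is strictly increasing in $y$ when $p>0$. Let $E_0=\min\Sigma$. For $E>E_0$ we therefore have
\[
\Theta(E)\ge(p(E)^2-p_F^2)_+^{1/2},\qquad\mbox{with equality exactly when }\ga(E)=0.
\]
As $\ga=0$ $N$-a.e., there are $E_j>E$ with $\ga(E_j)=0$ and $p(E_j)\to p(E)$. Then $\Theta(E)\le\Theta(E_j)\to(p(E)^2-p_F^2)_+^{1/2}$. Hence $\ga$ vanishes on all of $(E_0,\infty)$. It is positive and harmonic outside $[E_0,\infty)$, upper semicontinuous, and locally bounded. It follows that $\ga(z)=a\,\Re\sqrt{E_0-z}$ for some $a>0$.

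Finally, for $\lb\ge0$ the real stationary function $m=m_+(x,-\lb)$ satisfies the Riccati equation $m'+m^2=q+\lb$. Averaging and using (\ref{m}), we find
\[
\mathrm{Var}\,m={\bf E}\,q+\lb-a^2(E_0+\lb).
\]
The left side tends to $0$ as $\lb\to\infty$ by (\ref{m}), and the right side is affine in $\lb$. So both vanish identically. Thus $m$ is constant, and so is $q=m^2-\lb$. $\Box$

\section{Appendix}

We recall the proofs of (\ref{parts}) and (\ref{Kato}). A smooth nonnegative subharmonic function $w$ satisfies $\Delta w^2\ge2|\nabla w|^2$. Applying this locally to mollifications, we see that $\cA\subset H^1_{loc}$. If $w'\in H^1_{loc}$, the measure $\mu[w']$ has no atoms, because there are test functions equal to $1$ at a given point which have arbitrarily small support and energy.

Let $w\in\cA$, let $w_\ep$ be its radial mollifications, and let $\eta\in C^\infty(\bbr)$. Then $\chi\eta(w_\ep)\to\chi\eta(w)$ in $H^1$, and also boundedly at every point. Hence
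\be\label{app}
\cE(\chi\eta(w),w')=-\int\chi\eta(w)\,d\mu[w'].
\ee
The choice $\eta(t)=t$ gives (\ref{parts}).

Now let $\eta$ be nondecreasing, zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $1$ on $[1,\infty)$. The left side of (\ref{app}) is the same for $w'=w$ and $w'=w_+$. This proves the equality in (\ref{Kato}). For $\chi\ge0$, (\ref{app}) also gives
\[
\int\chi\,\eta(nw)\,d\mu[w]\le-\frac1{2\pi}\int\eta(nw)\,\nabla\chi\cdot\nabla w.
\]
Letting $n\to\infty$, we obtain the inequality in (\ref{Kato}).

\end{document}
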